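\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[a4paper,margin=2.5cm]{geometry}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Maximum Diameter Clustering Revisited: Stability and Tight Approximation Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Max-$k$-Diameter problem asks for a partition of a point set into $k$ clusters that minimizes the largest cluster diameter. For fixed $k\geq 3$ and unbounded dimension, the best polynomial time approximation ratio was known to lie between $1.304$ and $\sqrt2$ in Euclidean space, and between $1.5$ and $2$ in the $\ell_1$ and Hamming metrics. We close these gaps and determine the threshold in every $\ell_p$ with $1\leq p<\infty$. Unless $\mathrm{P}=\mathrm{NP}$, it is exactly the Jung constant $J_p=\max\{2^{1/p},2^{1-1/p}\}$, which is $\sqrt2$ for $\ell_2$ and $2$ for $\ell_1$. Our algorithms use the stability principle for minimum enclosing balls: a subset that nearly determines the radius also nearly determines the center. For $p>1$ this principle gives a $(J_p+\epsilon)$-approximation. On stable instances it also gives an estimate of the optimal value from a sample whose size is independent of the number of points and of the dimension. We then prove that ratio $J_p-\epsilon$ is NP-hard, even on stable instances.
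\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $P$ be a set of $n$ points in $\mathbb{R}^d$ under the $\ell_p$ norm. In {\em Max-$k$-Diameter}, we must split $P$ into $k$ clusters so that the largest distance between two points of the same cluster is as small as possible. This is one of the oldest clustering objectives, and a $2$-approximation in any metric has been known since the 1980s~\cite{Gon85,HS86}.

The number of clusters is often a small constant while the dimension is large. In this regime the closely related Euclidean $k$-center problem has an approximation scheme, based on core-sets for the {\em Minimum Enclosing Ball (MEB)}~\cite{BHI02,BC03}. Combined with Jung's theorem, the scheme gives a $(\sqrt2+\epsilon)$-approximation for Euclidean Max-$k$-Diameter. The case $k\leq2$ can be solved exactly, because it reduces to testing bipartiteness.

Fleischmann, Karlov, Karthik C.\,S., Padaki and Zharkov~\cite{FKKPZ25} showed that there is no approximation scheme for $k=3$ unless $\mathrm{P}=\mathrm{NP}$. They proved hardness below ratio $1.304$ in $\ell_2$, and below ratio $1.5$ in the $\ell_1$ and Hamming metrics. As far as we know these are the best previous bounds, and they leave the following question open: {\em what is the best approximation ratio for a fixed number of clusters? In particular, can any efficient algorithm do better than covering the points by $k$ balls?}

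\subsection{Our Main Ideas and Results}
\label{sec-overview}

We answer the question for every $\ell_p$ norm. Let
\[
J_p=\max\{2^{1/p},\,2^{1-1/p}\}.
\]

\begin{theorem}
\label{the-main}
Fix $k\geq3$, $p\in[1,\infty)$ and $\epsilon\in(0,1)$. Max-$k$-Diameter in $\ell_p$ has a polynomial time $(J_p+\epsilon)$-approximation. Unless $\mathrm{P}=\mathrm{NP}$, it has no polynomial time $(J_p-\epsilon)$-approximation. For $p=1$, both statements also hold in the Hamming metric.
\end{theorem}

\begin{center}
\begin{tabular}{l|c|c|c}
\hline
Metric & \ Previous hardness\ \ & \ Previous algorithm\ \ & \ Threshold (this paper)\\
\hline
$\ell_2$ & $1.304$ \cite{FKKPZ25} & $\sqrt2+\epsilon$ \cite{BHI02} & $\sqrt2$\\
$\ell_1$, Hamming & $1.5$ \cite{FKKPZ25} & $2$ \cite{Gon85} & $2$\\
$\ell_p$, $1<p<\infty$, $p\neq2$\ \ & -- & $2$ \cite{Gon85} & $J_p<2$\\
\hline
\end{tabular}
\end{center}

Our algorithms draw on Ding's work on stable instances of Euclidean MEB~\cite{Ding19}. Its key idea is that the center of a ball is robust whenever its radius is. As a consequence, a few sampled points can locate the center. We carry this implication over to $\ell_p$ in Section~\ref{sec-stable}. In Section~\ref{sec-alg} we use it to locate a ball of diameter at most $(J_p+\epsilon)$ times the optimum around each optimal cluster. For stable instances we also obtain a sub-linear time estimate of the optimal value with the same ratio.

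In a hard instance, the clusters should be extremal for Jung's inequality, and their balls should coincide, so that knowing the centers is of no use. Large regular simplices, which are among the examples of very stable sets in~\cite{Ding19}, allow both. In Section~\ref{sec-hard} we build points by concatenating signed simplex vertices. We show that finding three clusters without a nearly antipodal pair is NP-hard. The soundness analysis uses winding numbers, a method due to Krokhin and Opr\v{s}al~\cite{KO19}. The resulting instances are stable, so stability can reduce the running time but cannot improve the ratio.

\textbf{Note} that for $p=1$ and $p=2$ the algorithmic half of Theorem~\ref{the-main} was already known, and our contribution is the matching hardness. We do not settle the Euclidean case in which $k$ is part of the input.

\subsection{Related Work}
\label{sec-related}

The closest work is~\cite{FKKPZ25}. It reduces from hypergraph coloring through finite geometric gadgets called cloud systems, and the quality of the gadget determines the hardness factor. We reduce from Label Cover. Our construction has a length parameter $m$, and its gap tends to $J_p$ as $m$ grows.

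\textbf{Hardness of diameter clustering.} When $k$ is part of the input, Feder and Greene~\cite{FG88} proved hardness below $2$ in $\ell_1$ and $\ell_\infty$, and below $1.969$ in $\ell_2$. These reductions need an unbounded number of clusters. For $k=3$, the case of $\ell_\infty$ goes back to Megiddo~\cite{Meg90}.

\textbf{Core-sets and Jung constants.} The procedure of repeatedly adding a far point and guessing its cluster is due to B\u{a}doiu, Har-Peled and Indyk~\cite{BHI02}; see also~\cite{BC03}. Ivanov~\cite{Iva} uses uniform convexity in a similar way to prove a dimension-free Helly theorem. The Jung constant of $L_p$ was determined by Ball~\cite{Ball87} and Pichugov~\cite{Pic88}.

\textbf{Topological methods for coloring.} Encoding a $3$-coloring as an antipode-preserving map to a hexagon belongs to the line of work started by Lov\'asz~\cite{Lov78}. Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KO19,KOWZ23} used the degrees of such maps, within the framework of~\cite{BBKO21}, to prove the hardness of $3$-coloring graphs that map to a long odd cycle. Lemma~\ref{lem-degree} is a discrete version of their argument. What we add is a point set that turns the argument into a distance gap equal to the Jung constant.

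\textbf{Sub-linear algorithms.} Alon, Dar, Parnas and Ron~\cite{ADPR03} studied the testing of radius and diameter clustering by sampling. In one-pass streams, $\sqrt2$ is the threshold for approximating the Euclidean diameter in small space~\cite{AS15,HMV25}. That barrier concerns memory, whereas ours concerns time.

\section{Definitions and Preliminaries}
\label{sec-pre}

Point sets are finite and may contain repeated points. We write $\|\cdot\|$ for the $\ell_p$ norm, $\mathbb{B}(c,r)$ for a closed ball, and $[N]=\{1,\dots,N\}$. For a set $T$, its diameter is $\Diam(T)$ and the radius of its MEB is $\Rad(T)$.

\begin{definition}[Max-$k$-Diameter]
The value $\Opt_k(P)$ is the minimum of $\max_j\Diam(C_j)$ over all partitions of $P$ into $k$ possibly empty clusters $C_1,\dots,C_k$. A $\lambda$-approximation is a partition whose clusters have diameter at most $\lambda\,\Opt_k(P)$. A $\lambda$-estimate is a number in $[\Opt_k(P),\lambda\,\Opt_k(P)]$.
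\end{definition}

The next definition is the analogue for our objective of the stability notion in~\cite{Ding19}.

\begin{definition}[$(\epsilon,\beta)$-stable]
\label{def-stable}
An instance $P$ is $(\epsilon,\beta)$-stable if every $P'\subseteq P$ with $|P'|\geq(1-\beta)|P|$ has $\Opt_k(P')\geq(1-\epsilon)\Opt_k(P)$.
\end{definition}

The constant $J_p$ enters through the following inequality. A proof is included in Appendix~\ref{sec-jung}.

\begin{lemma}[\cite{Ball87,Pic88}]
\label{lem-jung}
For $1<p<\infty$, every finite $T\subset\mathbb{R}^d$ has $\Rad(T)\leq\frac{J_p}{2}\Diam(T)$.
\end{lemma}

\textbf{The intuition of $J_p$.} A ball of the radius in Lemma~\ref{lem-jung} can contain two points that are $J_p$ times farther apart than any two points of $T$. Two families of regular simplices show this effect.

\textbf{Example i ($p>2$).} Take the standard basis vectors $e_i$. For $i\neq j$ we have $\|e_i\pm e_j\|^p=2$, while $\|e_i-(-e_i)\|^p=2^p$. The ratio is $2^{p-1}=J_p^p$.

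\textbf{Example ii ($p\leq2$).} Take the rows $h_i\in\{-1,1\}^{d_0}$ of a Sylvester--Hadamard matrix. For $i\neq j$ we have $\|h_i\pm h_j\|^p=2^pd_0/2$, while $\|h_i-(-h_i)\|^p=2^pd_0$. The ratio is $2=J_p^p$.

Together, the examples prove the following lemma.

\begin{lemma}
\label{lem-code}
Let $\Sigma$ be a finite set of symbols, partitioned into opposite pairs $\{a,-a\}$. In polynomial time one can construct $\varphi:\Sigma\to\{-1,0,1\}^{d_0}$, with $d_0\leq|\Sigma|$, such that $\varphi(-a)=-\varphi(a)$ and, for some $\omega>0$,
\[
\|\varphi(a)-\varphi(b)\|^p=
\begin{cases}
\omega & \text{if } b\notin\{a,-a\},\\
J_p^p\,\omega & \text{if } b=-a.
\end{cases}
\]
If $p\leq2$, all coordinates are $\pm1$.
\end{lemma}

\subsection{Label Cover}

A Label Cover instance consists of a bipartite graph $(U,V,E)$, an alphabet $[N]$, and a map $\pi_e:[N]\to[N]$ for each edge. A labeling $\ell:U\cup V\to[N]$ satisfies the edge $e=(u,v)$ if $\pi_e(\ell(u))=\ell(v)$. The {\em value} of the instance is the largest fraction of edges satisfied by a labeling.

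\begin{theorem}[\cite{ALMSS98,Raz98}]
\label{the-lc}
For every $\delta>0$ there is an $N$ such that it is NP-hard to distinguish instances of value $1$ from instances of value at most $\delta$. This holds even if all vertices of $U$ have the same positive degree.
\end{theorem}

\section{Implication of Stability in $\ell_p$}
\label{sec-stable}

In this section and the next, $1<p<\infty$ and $\epsilon\in(0,1)$. Put $s=\max\{p,2\}$ and $\kappa=\min\{1,p-1\}$.

\begin{theorem}
\label{the-stable}
If two balls with centers $c,c'$ and radii at most $R$ both cover $T$, then
\begin{equation}
\kappa\Big(\frac{\|c-c'\|}{2}\Big)^s\leq R^s-\Rad(T)^s. \label{for-stable}
\end{equation}
\end{theorem}

For example, suppose that $T\subseteq C$ and $\Rad(T)\geq(1-\epsilon)\Rad(C)$. Then any ball of radius at most $(1+\epsilon)\Rad(C)$ that covers $T$ has its center within $O(\epsilon^{1/s})\Rad(C)$ of the center of the MEB of $C$. For $p=2$, this is the robustness of the center proved in~\cite{Ding19}.

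\begin{proof}
For all vectors $a$ and $b$,
\[
\Big\|\frac{a+b}{2}\Big\|^s+\kappa\Big\|\frac{a-b}{2}\Big\|^s\leq\frac{\|a\|^s+\|b\|^s}{2}.
\]
This is Clarkson's inequality~\cite{Cla36} for $p\geq2$, and the Ball--Carlen--Lieb inequality~\cite{BCL94} for $p\leq2$. Some $x\in T$ is at distance at least $\Rad(T)$ from $(c+c')/2$. Take $a=x-c$ and $b=x-c'$.
\qed\end{proof}

We use Theorem~\ref{the-stable} in the contrapositive: if the center has to move, the radius has to grow. Define $\Delta$, $\xi$ and $z$ by
\[
\Delta=\frac{\kappa}{2}\Big(\frac{\epsilon}{2}\Big)^s,\qquad(1+\xi)^s=1+\Delta,\qquad z=\lceil1/\Delta\rceil .
\]
Fix a deterministic procedure that, given a nonempty set $T$, returns a point $c(T)$ with $T\subseteq\mathbb{B}\big(c(T),(1+\xi)\Rad(T)\big)$. For instance, $O(d^2/\xi^2)$ subgradient steps on the convex function $x\mapsto\max_{t\in T}\|x-t\|$, started at a point of $T$, suffice. As usual, we count arithmetic operations on reals.

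\begin{lemma}
\label{lem-core}
Let $\Diam(C)\leq D$, let $q_1,\dots,q_a\in C$, and write $T_i=\{q_1,\dots,q_i\}$. If $\|q_{i+1}-c(T_i)\|>(J_p/2+\epsilon)D$ for all $1\leq i<a$, then $a\leq z$.
\end{lemma}
\begin{proof}
We may assume $a\geq2$, which forces $D>0$. Let $r_i=\Rad(T_i)$. By Lemma~\ref{lem-jung}, $r_i\leq J_pD/2\leq D$.

Let $c'$ be the center of the MEB of $T_{i+1}$. Since $\|q_{i+1}-c'\|\leq J_pD/2$, we have $\|c(T_i)-c'\|>\epsilon D$. The balls of radius $(1+\xi)r_{i+1}$ around $c(T_i)$ and $c'$ both cover $T_i$. Hence (\ref{for-stable}) gives
\[
2\Delta D^s<(1+\Delta)r_{i+1}^s-r_i^s\leq r_{i+1}^s-r_i^s+\Delta D^s .
\]
Each step thus increases $r_i^s$ by more than $\Delta D^s$. Since $r_a^s\leq D^s$, we get $a-1<1/\Delta$.
\qed\end{proof}

\section{Algorithms for Max-$k$-Diameter}
\label{sec-alg}

We give two algorithms. The first works for every instance. The second assumes stability and reads only a small sample. Let $h=kz$, so that $h=O(k/\epsilon^s)$ for fixed $p$.

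\subsection{The First Algorithm}

Algorithm~\ref{alg-1} grows one core-set for each cluster. It tries every possible assignment of the selected points to clusters, as in~\cite{BHI02}.

\begin{algorithm}
\caption{Diameter Clustering Algorithm I}
\label{alg-1}
\begin{algorithmic}[1]
\REQUIRE A point set $P\subset\mathbb{R}^d$, an integer $k$, and $\epsilon\in(0,1)$.
\FOR{each word $\sigma\in[k]^h$}
\STATE Set $T_1=\dots=T_k=\emptyset$, and let $q_1$ be the first point of $P$.
\FOR{$i=1,\dots,h$}
\STATE Add $q_i$ to $T_{\sigma_i}$, and let $K=\{c(T_j):T_j\neq\emptyset\}$.
\STATE Let $q_{i+1}$ be the first point of $P$ farthest from $K$, and let $\rho$ be its distance to $K$.
\STATE Record $(K,\rho)$.
\ENDFOR
\ENDFOR
\STATE Return a record $(K,\rho)$ with the smallest $\rho$. Cluster $P$ by nearest point of $K$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{the-alg1}
Algorithm~\ref{alg-1} returns at most $k$ balls of radius $\rho\leq(J_p/2+\epsilon)\Opt_k(P)$ that cover $P$. Its clustering is therefore a $(J_p+2\epsilon)$-approximation. The running time is $k^h\, n\cdot\mathrm{poly}(d,h)$.
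\end{theorem}
\begin{proof}
Every record covers $P$ by the definition of $\rho$. Let $C_1,\dots,C_k$ be an optimal partition and let $D=\Opt_k(P)$. The point $q_i$ depends only on $\sigma_1,\dots,\sigma_{i-1}$. So there is a word $\sigma$ with $q_i\in C_{\sigma_i}$ for all $i\leq h$.

Suppose that all $h$ records for this word have $\rho>(J_p/2+\epsilon)D$. Then each $q_{i+1}$ is farther than $(J_p/2+\epsilon)D$ from all current centers. Among $q_1,\dots,q_{h+1}$, those in any one cluster $C_j$ therefore satisfy the hypothesis of Lemma~\ref{lem-core}. This gives $h+1\leq kz$, a contradiction.

For the time bound, there are $hk^h$ iterations. Each computes one center and $O(nk)$ distances.
\qed\end{proof}

Replacing $\epsilon$ by $\epsilon/2$ proves the first half of Theorem~\ref{the-main} for $p>1$. For $p=1$ and the Hamming metric, it follows from~\cite{Gon85}.

\subsection{The Second Algorithm}

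\textbf{High level idea:} The output of Algorithm~\ref{alg-1} is determined by at most $h+1$ input points. If we run it on a random sample, its balls must therefore cover most of $P$; this is the sample compression argument of~\cite{LW86}. As in~\cite{Ding19}, stability turns a statement about most of $P$ into a bound on the optimum of all of $P$.

\begin{algorithm}
\caption{Diameter Clustering Algorithm II}
\label{alg-2}
\begin{algorithmic}[1]
\REQUIRE An $(\epsilon,\beta)$-stable instance $P$, and $\eta\in(0,1)$.
\STATE Draw $\nu=\Theta\big(\frac1\beta(h\log\frac{kh}{\beta}+\log\frac1\eta)\big)$ independent uniform points of $P$. Call the sample $Q$.
\STATE Run Algorithm~\ref{alg-1} on $Q$ to obtain $(K,\rho)$, and return $2\rho/(1-\epsilon)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{the-alg2}
With probability at least $1-\eta$, Algorithm~\ref{alg-2} returns a $\frac{J_p+2\epsilon}{1-\epsilon}$-estimate. Its sample size is independent of $n$ and $d$, and its running time is independent of $n$.
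\end{theorem}
\begin{proof}
Theorem~\ref{the-alg1} gives $2\rho\leq(J_p+2\epsilon)\Opt_k(Q)\leq(J_p+2\epsilon)\Opt_k(P)$.

A record is determined by an index $i\leq h$, the letters $\sigma_1,\dots,\sigma_i$, and the positions of $q_1,\dots,q_{i+1}$ in the sample. There are at most $hk^h\nu^{h+1}$ such descriptions. Fix one, and condition on the points at its positions. This fixes its balls. If they miss more than $\beta n$ points of $P$, they cover the rest of the sample with probability at most $e^{-\beta(\nu-h-1)}$.

For a large enough constant in $\nu$, we have $hk^h\nu^{h+1}e^{-\beta(\nu-h-1)}\leq\eta$. So with probability at least $1-\eta$, the returned balls cover a set $P'\subseteq P$ with $|P'|\geq(1-\beta)n$. By Definition~\ref{def-stable}, $(1-\epsilon)\Opt_k(P)\leq\Opt_k(P')\leq2\rho$.
\qed\end{proof}

\section{Matching Hardness on Stable Instances}
\label{sec-hard}

The following theorem implies the second half of Theorem~\ref{the-main}.

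\begin{theorem}
\label{the-hard}
Fix $k\geq3$, $p\in[1,\infty)$ and $\epsilon\in(0,1)$. There is a constant $\beta>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm computes a $(J_p-\epsilon)$-estimate on all $(\epsilon,\beta)$-stable instances in $\ell_p$. This holds even if all coordinates are in $\{-1,0,1\}$, and in $\{-1,1\}$ when $p\leq2$.
\end{theorem}

\textbf{High level idea:} Each point is a word of $m$ signed symbols, encoded by Lemma~\ref{lem-code}. Two words with no opposite symbols in the same position are close. Two words that are opposite in almost all positions are farther apart by a factor of nearly $J_p$. For each Label Cover vertex, we arrange the words on a discrete torus with one axis per label, so that a step on the torus changes at most three symbols.

A correct label selects an axis, and cutting this axis into three arcs gives three tight clusters. Conversely, any three clusters that separate all nearly opposite words define a map from the torus to a hexagon. This map winds along at least one axis and along at most $2m$ axes. These axes form a short list of labels.

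\subsection{The Construction}

Fix an integer $m>6/\epsilon$. Take a Label Cover instance from Theorem~\ref{the-lc} with $\delta=1/(5m)$; its alphabet size $N$ is a constant. For a vector $y$ indexed by $[N]$ and a map $\pi:[N]\to[N]$, write $(y\circ\pi)_i=y_{\pi(i)}$. Let $\one_S$ be the indicator vector of $S\subseteq[N]$, and let $\one=\one_{[N]}$.

\textbf{Symbols.} Consider all pairs $(w,x)$ with $w\in U\cup V$ and $x\in\mathbb{Z}_6^N$. Take the equivalence relation generated by
\[
(v,y)\sim(u,y\circ\pi_e)\qquad\text{for } e=(u,v)\in E,\ y\in\mathbb{Z}_6^N .
\]
A {\em symbol} is an equivalence class $[w,x]$. Its opposite is $-[w,x]=[w,x+3\cdot\one]$. This is well defined because $(y+3\cdot\one)\circ\pi_e=y\circ\pi_e+3\cdot\one$.

Suppose that a labeling $\ell$ satisfies all edges. Then
\begin{equation}
\chi([w,x])=x_{\ell(w)}\in\mathbb{Z}_6\quad\text{is well defined, and}\quad\chi(-a)=\chi(a)+3. \label{for-chi}
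\end{equation}
Indeed, $(y\circ\pi_e)_{\ell(u)}=y_{\ell(v)}$ for every edge. So if some symbol equals its own opposite, the instance does not have value $1$. We can test this in polynomial time and reject such instances. From now on, the symbols come in opposite pairs.

Add four new pairs $\pm g_1,\dots,\pm g_4$, and apply Lemma~\ref{lem-code} to obtain $\varphi$, $d_0$ and $\omega$. Put
\[
\Gamma=(m\omega)^{1/p},\qquad\Gamma'=J_p\,\big((m-3)\omega\big)^{1/p}.
\]

\textbf{Points.} Let $\Omega$ be the set of vectors $t\in\mathbb{Z}_{6m}^N$ whose coordinates take at most three distinct values. It is closed under $t\mapsto t+3m\one$ and under $t\mapsto t\circ\pi_e$. For $0\leq j<m$, define the rounding $r_j(t)\in\mathbb{Z}_6^N$ by
\[
r_j(t)_i=\Big\lfloor\frac{t_i+j}{m}\Big\rfloor\bmod6 .
\]
For $w\in U\cup V$ and $t\in\Omega$, let $X(w,t)\in\mathbb{R}^{md_0}$ be the concatenation
\[
X(w,t)=\Big(\varphi([w,r_0(t)]),\ \varphi([w,r_1(t)]),\ \dots,\ \varphi([w,r_{m-1}(t)])\Big).
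\]
Since $r_j(t+3m\one)=r_j(t)+3\cdot\one$ and $r_j(t\circ\pi_e)=r_j(t)\circ\pi_e$, we have
\begin{align}
X(w,t+3m\one)&=-X(w,t), \label{for-odd}\\
X(v,t)&=X(u,t\circ\pi_e)\quad\text{for every } e=(u,v)\in E. \label{for-glue}
\end{align}

Let $n_0=|U|\,|\Omega|$. The instance $P$ consists of the following points.
\begin{enumerate}
\item One copy of $X(u,t)$ for each $u\in U$ and $t\in\Omega$.
\item For $i=1,\dots,4$, $n_0$ copies of $Y_i=(\varphi(g_i),\dots,\varphi(g_i))$. The point $Y_i$ is at distance exactly $\Gamma$ from every $X(u,t)$ and from every $Y_{i'}$ with $i'\neq i$.
\item For $l=1,\dots,k-3$, $n_0$ copies of a far point $Z_l$. It agrees with $Y_1$ on the first $md_0$ coordinates. For each $l$ we append $md_0$ new coordinates, equal to $-1$ on $Z_l$ and to $1$ on all other points.
\end{enumerate}
Because $J_p^p\omega\leq2^pd_0$, the point $Z_l$ is at distance at least $J_p\Gamma$ from every point other than its copies. The appended coordinates do not change distances among the points $X$ and $Y$, so we omit them from the notation.

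We have $|P|=(k+2)n_0$, and $P$ can be built in polynomial time. Set
\[
\beta=\frac{1}{2(k+2)|\Omega|},
\]
which is a constant. Deleting at most a $\beta$ fraction of $P$ removes at most $|U|/2<n_0$ points. In particular, a copy of every $Y_i$ and every $Z_l$ survives.

\subsection{Completeness and Soundness}

Theorem~\ref{the-hard} rests on two lemmas. In both, $P'$ is any subset of $P$ with $|P'|\geq(1-\beta)|P|$.

\begin{lemma}
\label{lem-yes}
If the Label Cover instance has value $1$, then $\Opt_k(P')=\Gamma$.
\end{lemma}
\begin{proof}
The $k+1$ points $Y_1,\dots,Y_4,Z_1,\dots,Z_{k-3}$ survive and have pairwise distances at least $\Gamma$. Hence $\Opt_k(P')\geq\Gamma$.

For the upper bound, let $\ell$ satisfy all edges and let $\chi$ be as in (\ref{for-chi}). Regard $t_{\ell(u)}$ as an integer in $[0,6m)$, and put $X(u,t)$ in cluster $c=\lfloor t_{\ell(u)}/(2m)\rfloor\in\{0,1,2\}$. For $0\leq j<m$ we have $2mc\leq t_{\ell(u)}+j<2mc+3m$. So every symbol of this point has its $\chi$-value in $\{2c,2c+1,2c+2\}\subset\mathbb{Z}_6$.

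No two of these three values differ by $3$. By (\ref{for-chi}), two points in the same cluster therefore never contain opposite symbols. Each of the $m$ blocks contributes at most $\omega$ to the $p$-th power of their distance, so the distance is at most $\Gamma$. Finally, put all copies of the $Y_i$ in cluster $0$, and give each $Z_l$ its own cluster.
\qed\end{proof}

\begin{lemma}
\label{lem-no}
If $\Opt_k(P')<\Gamma'$, then the Label Cover instance has value at least $1/(4m)$.
\end{lemma}

We prepare the proof of Lemma~\ref{lem-no} in two steps. Fix a partition of $P'$ into $k$ clusters of diameter less than $\Gamma'$. Since $\Gamma'<J_p\Gamma$, a cluster containing $Z_l$ contains only copies of $Z_l$. The points $X(u,t)$ of $P'$ thus lie in at most three clusters, which we number $1,2,3$.

For each location $x$ occupied by such a point, choose one cluster $\col(x)\in\{1,2,3\}$ containing a copy of $x$. Two locations of the same color are at distance less than $\Gamma'$.

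Call $u\in U$ {\em intact} if none of its points was deleted, and call $v\in V$ intact if it has an intact neighbor. At least half of $U$ is intact. By (\ref{for-odd}) and (\ref{for-glue}), both $\col(X(w,t))$ and $\col(-X(w,t))$ are defined for every intact $w$ and every $t\in\Omega$.

Say that $t,t'\in\Omega$ are {\em adjacent} if $t'-t=\pm\one_S$ for some $S\subseteq[N]$, possibly empty.

\begin{lemma}
\label{lem-hex}
There are maps $F_w:\Omega\to\mathbb{Z}_6$, one for each intact $w$, with the following properties.
\begin{enumerate}
\item[(a)] $F_w(t')-F_w(t)\in\{-1,0,1\}$ whenever $t$ and $t'$ are adjacent.
\item[(b)] $F_w(t+3m\one)=F_w(t)+3$.
\item[(c)] $F_v(t)=F_u(t\circ\pi_e)$ for every edge $e=(u,v)$ with $u$ intact.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t'=t+\one_S$ with $t,t'\in\Omega$. The roundings $r_j(t)$ and $r_j(t')$ can differ only if $t_i+j+1\equiv0\pmod m$ for some $i$. Since $t$ takes at most three values, this happens for at most three indices $j$. So $X(w,t)$ and $-X(w,t')$ have opposite symbols in at least $m-3$ blocks, and their distance is at least $\Gamma'$. The same is true with $t$ and $t'$ exchanged, and for $t'=t$. Consequently, for adjacent $t$ and $t'$,
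\begin{equation}
\big\{\col(X(w,t)),\col(X(w,t'))\big\}\cap\big\{\col(-X(w,t)),\col(-X(w,t'))\big\}=\emptyset. \label{for-disjoint}
\end{equation}

Identify $0,1,\dots,5\in\mathbb{Z}_6$ with the six ordered pairs of distinct colors, in the order
\[
(1,2),\quad(1,3),\quad(2,3),\quad(2,1),\quad(3,1),\quad(3,2).
\]
Two different pairs agree in one entry exactly when they are cyclically consecutive. Swapping the entries of a pair adds $3$. Define
\[
F_w(t)=\big(\col(X(w,t)),\ \col(-X(w,t))\big).
\]
The two entries are distinct by (\ref{for-disjoint}).

There are only three colors, so one of the two sets in (\ref{for-disjoint}) is a singleton. Hence $F_w(t)$ and $F_w(t')$ agree in at least one entry, which proves (a). Property (b) follows from (\ref{for-odd}), and property (c) follows from (\ref{for-glue}).
\qed\end{proof}

By (a), each step between adjacent vectors has an {\em increment}: the integer in $\{-1,0,1\}$ congruent to the change in $F_w$. Reversing a step negates its increment. Along a closed walk the increments sum to a multiple of $6$. In particular, they sum to $0$ around a triangle.

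For $S\subseteq[N]$, consider the closed walk $0,\one_S,2\cdot\one_S,\dots,6m\cdot\one_S=0$ in $\Omega$. Define the integer $\deg_w(S)$ to be the sum of the increments along this walk, divided by $6$. Note that $\deg_w(\emptyset)=0$.

\begin{lemma}
\label{lem-degree}
For every intact $w$:
\begin{enumerate}
\item[(a)] $|\deg_w(S)|\leq m$ for all $S\subseteq[N]$;
\item[(b)] $\deg_w(S\cup S')=\deg_w(S)+\deg_w(S')$ for disjoint $S$ and $S'$;
\item[(c)] $\deg_w([N])$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the walk has $6m$ steps.

For (b), map the grid point $(a,b)\in\{0,\dots,6m\}^2$ to $a\one_S+b\one_{S'}$. This vector takes only the values $a$, $b$ and $0$, so it lies in $\Omega$. Horizontal steps, vertical steps, and diagonal steps $(a,b)\to(a+1,b+1)$ all map to adjacent vectors. These steps triangulate the grid, and the increments around every triangle sum to $0$.

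Adding up the triangles below the main diagonal, we see that the diagonal from $(0,0)$ to $(6m,6m)$ has the same total increment as the boundary path through $(6m,0)$. The diagonal has total $6\deg_w(S\cup S')$. Since $6m\one_S=0$, the boundary path has total $6\deg_w(S)+6\deg_w(S')$.

For (c), Lemma~\ref{lem-hex}(b) shows that the first $3m$ increments of the walk sum to $3+6y$ for some integer $y$. It also shows that the last $3m$ increments repeat the first $3m$. The total is $6(1+2y)$.
\qed\end{proof}

\begin{proof}[\textbf{of Lemma~\ref{lem-no}}]
For an intact $w$, let $L_w=\{i\in[N]:\deg_w(\{i\})\neq0\}$. By Lemma~\ref{lem-degree}(b) and (c), $L_w$ is nonempty.

Let $S_+$ be the set of labels $i$ with $\deg_w(\{i\})>0$. Parts (b) and (a) of Lemma~\ref{lem-degree} give $|S_+|\leq\deg_w(S_+)\leq m$. The same bound holds for the labels of negative degree. Hence $|L_w|\leq2m$.

Now let $e=(u,v)$ be an edge with $u$ intact, and let $j\in[N]$. We have $(a\one_{\{j\}})\circ\pi_e=a\one_{\pi_e^{-1}(j)}$ for every $a$. So Lemma~\ref{lem-hex}(c) and Lemma~\ref{lem-degree}(b) give
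\[
\deg_v(\{j\})=\deg_u\big(\pi_e^{-1}(j)\big)=\sum_{i\in\pi_e^{-1}(j)}\deg_u(\{i\}).
\]
Therefore every $j\in L_v$ equals $\pi_e(i)$ for some $i\in L_u$.

Give each intact $v\in V$ any label from $L_v$, and give each intact $u\in U$ a uniformly random label from $L_u$. Label the remaining vertices arbitrarily. Each edge at an intact $u$ is satisfied with probability at least $1/(2m)$. These edges make up at least half of $E$, because all vertices of $U$ have the same degree. Some labeling thus satisfies at least a $1/(4m)$ fraction of the edges.
\qed\end{proof}

\begin{proof}[\textbf{of Theorem~\ref{the-hard}}]
If the Label Cover value is $1$, then Lemma~\ref{lem-yes} shows that $\Opt_k(P)=\Gamma$ and that $P$ is $(\epsilon,\beta)$-stable.

Suppose instead that the value is at most $\delta=1/(5m)$. By Lemma~\ref{lem-no}, every $P'\subseteq P$ with $|P'|\geq(1-\beta)|P|$ satisfies
\[
\Opt_k(P')\geq\Gamma'=J_p\Gamma\Big(1-\frac3m\Big)^{1/p}\geq J_p\Gamma\Big(1-\frac3m\Big).
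\]
Also $\Opt_k(P)\leq J_p\Gamma$, since all the points $X$ and $Y$ fit in one cluster of that diameter. As $3/m<\epsilon$, the instance is again $(\epsilon,\beta)$-stable.

Finally, $J_p\leq2$ and $m>6/\epsilon$ give $\Gamma'>(J_p-\epsilon)\Gamma$. A $(J_p-\epsilon)$-estimate is at most $(J_p-\epsilon)\Gamma$ in the first case and at least $\Gamma'$ in the second. It therefore solves the problem in Theorem~\ref{the-lc}. The claim about coordinates follows from Lemma~\ref{lem-code}.
\qed\end{proof}

The largest cluster diameter of a $\lambda$-approximation is a $\lambda$-estimate. Moreover, on $\pm1$ vectors the Hamming distance is half the $\ell_1$ distance. This completes the proof of Theorem~\ref{the-main}.

\appendix

\section{Proof of Lemma~\ref{lem-jung}}
\label{sec-jung}

We use the classical interpolation argument; see~\cite{WW75}. Let $\lambda$ be a probability distribution on $T$, with mean $\mu$. Define a linear operator $A:L_p(\lambda\times\lambda)\to L_p(\lambda)$ by
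\[
(Af)(x)=\frac12\sum_{y\in T}\lambda_y\big(f(x,y)-f(y,x)\big).
\]
Its norm is at most $1$ for $p=1$ and for $p=\infty$. For $p=2$, the function $g=Af$ has mean zero, so the Cauchy--Schwarz inequality gives
\[
\|g\|_{L_2}^2=\frac12\sum_{x,y}\lambda_x\lambda_y\,f(x,y)\,\overline{\big(g(x)-g(y)\big)}\leq\frac{1}{\sqrt2}\,\|f\|_{L_2}\|g\|_{L_2}.
\]
By the Riesz--Thorin theorem, the norm of $A$ is at most $2^{-1/p}$ for $p\geq2$, and at most $2^{1/p-1}$ for $p\leq2$. In both cases the bound equals $J_p/2$.

Apply this to $f(x,y)=x_i-y_i$, for which $(Af)(x)=x_i-\mu_i$. Summing the $p$-th powers over the coordinates $i$ yields
\[
\sum_x\lambda_x\|x-\mu\|^p\leq\Big(\frac{J_p}{2}\Big)^p\sum_{x,y}\lambda_x\lambda_y\|x-y\|^p\leq\Big(\frac{J_p}{2}\Diam(T)\Big)^p .
\]
The function $(c,\lambda)\mapsto\sum_x\lambda_x\|x-c\|^p$ is continuous, convex in $c\in\mathrm{conv}(T)$, and linear in $\lambda$. The minimax theorem now gives
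\[
\Rad(T)^p\leq\min_{c}\max_{\lambda}\sum_x\lambda_x\|x-c\|^p=\max_{\lambda}\min_{c}\sum_x\lambda_x\|x-c\|^p\leq\Big(\frac{J_p}{2}\Diam(T)\Big)^p ,
\]
which proves the lemma. \qed

\end{document}
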